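\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{The Kolchin Theorem for $Out(F_n)$:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\hH}{\hat{\mathcal H}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\bd}{\partial}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and Outline}

Kolchin's theorem says that the matrices in a unipotent linear group can be
triangularized simultaneously. Bestvina, Feighn and Handel \cite{BFH2} found
its counterpart for the outer automorphism group of the free group $F=F_n$,
and used it to complete their proof of the Tits Alternative for that group.
In this paper we give a short proof of their theorem.

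An element $\phi\in Out(F)$ is {\it polynomially growing} if, for each
conjugacy class $c$, the length of $\phi^k(c)$ is bounded by a polynomial in
$k$. It is $UPG$ if in addition it acts unipotently on $H_1(F;\mathbb Z)$. A
{\it $UPG$ subgroup} is one that consists of $UPG$ elements.

Let $G$ be a marked graph, that is, a finite graph whose fundamental group is
identified with $F$. A {\it filtration} of $G$ is given by an ordering
$E_1,\dots,E_m$ of the edges; we put $G_i=E_1\cup\dots\cup E_i$. A homotopy
equivalence $f:G\to G$ is {\it upper triangular} if $f(E_i)=v_iE_iu_i$ for all
$i$, where $u_i$ and $v_i$ are possibly trivial loops in $G_{i-1}$. Taken up to
homotopy rel vertices, these maps form a group $\cQ$ (inverses are constructed
one edge at a time). A subgroup of $Out(F)$ is {\it filtered} if it lifts to
$\cQ$ for some filtered marked graph.

\begin{thm}[Bestvina--Feighn--Handel]\label{main}
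A finitely generated $UPG$ subgroup $\cH$ of $Out(F_n)$ is filtered. If $n>1$,
the graph can be chosen with at most $\frac{3n}2-1$ edges.
\end{thm}

As in \cite{BFH2}, this follows by induction on rank (Section~\ref{s:main})
from a statement about trees. The terms are defined in Section~\ref{s:trees}.

\begin{thm}\label{tree}
Let $n\ge2$, let $\cH$ be a finitely generated $UPG$ subgroup of $Out(F_n)$,
and let $\cF$ be maximal among proper $\cH$-invariant free factor systems.
Then $\cH$ fixes a free splitting whose nontrivial vertex stabilizers are the
members of $\cF$.
\end{thm}

The proof in \cite{BFH2} uses the improved relative train tracks of
\cite{BFH1} to control limits of very small trees, and shows that a sequence of
iterated limits becomes constant. Handel and Mosher \cite{HM2} prove a relative
version along the same lines. A second route is the subgroup classification of
Guirardel and Horbez \cite{GH}. It gives a free splitting fixed by a finite
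index subgroup of $\cH$, even without finite generation, but it rests on the
hyperbolicity of relative factor graphs, a description of their boundaries,
and random walks.

Our proof takes no limits of trees. From train track theory it uses only that a
single polynomially growing outer automorphism fixes some free splitting, which
is read off from an ordinary relative train track map. The other ingredients
are Bass--Serre theory \cite{Se} and three classical theorems, listed in
Section~\ref{s:free}.

There are two steps. In Section~\ref{s:each} we show that each individual
$\phi\in\cH$ fixes a tree as in Theorem~\ref{tree}. Take a free splitting fixed
by $\phi$ with as many edges as possible. If a vertex group is too large, the
obstruction to splitting it is an attracting point $\xi\in\bd F$. Since $\cH$
has no exponentially growing element, the orbit of $\xi$ is carried by a proper
free factor system, and this contradicts the maximality of $\cF$.

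In Section~\ref{s:common} we pass from a tree for each element to a tree for
the group. We regard a tree with vertex set $X$ as a basis of the group of
reduced $0$-chains on $X$, and a tree fixed by $\phi$ as a basis of
eigenvectors for $\phi$. When the vertex groups are replaced by finite
quotients, $\cH$ becomes finite and so fixes a tree. Hence the eigenprojections
of different elements commute in these quotients. By residual finiteness they
commute, and simultaneous diagonalization produces the tree.

Several ideas are borrowed. The use of a maximal invariant $\cF$, and the plan
of showing that an eigenray either enlarges $\cF$ or leads to exponential
growth, are from \cite{BFH2}. Lemma~\ref{doubling} is a form of a growth
criterion found there and in \cite{HM1}. Lemma~\ref{cutpoints} is related to
Shenitzer's theorem on cyclic splittings of free groups \cite{Sh} and to the
study of cut points in \cite{CM}. Lemma~\ref{finite} uses the standard proof of
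Nielsen realization for graphs \cite{Cu}; see \cite{HK} for free products.
Studying automorphisms through quotients of peripheral subgroups is a familiar
device, used for instance in \cite{MO}. Our eigenspaces correspond to the
cylinders \cite{GL} of a mapping torus, which are applied to invariant free
splittings in \cite{Gu}.

\section{$F_n$-Trees}\label{s:trees}

Until Section~\ref{s:main} we assume $n\ge2$. We identify $F$ with the group of
inner automorphisms, so that $\alpha g\alpha^{-1}=\alpha(g)$ for
$\alpha\in Aut(F)$ and $g\in F$. The {\it lifts} of $\phi\in Out(F)$ to
$Aut(F)$ then form a coset of $F$. The preimage in $Aut(F)$ of a subgroup
$\cH$ is denoted $\hH$.

\subsection{Free splittings}\label{s:free}

A {\it free splitting} is a simplicial tree $T$, other than a point, with a
minimal $F$-action whose edge stabilizers are trivial. Vertices of valence two
are erased, so there are at most $3n-3$ orbits of edges. We write $\cF(T)$ for
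the set of nontrivial vertex stabilizers. A subgroup is {\it elliptic} if it
fixes a point. We say that $\phi$ {\it fixes} $T$ if for each lift $\alpha$
there is an automorphism $x\mapsto\alpha x$ of $T$ with
$\alpha(gx)=\alpha(g)\alpha x$. This automorphism is unique, so if all elements
of $\cH$ fix $T$ then $\hH$ acts on $T$.

For an oriented edge $e$, let $U(e)\subset\bd F$ be the limit set of
$\{g\in F: gx\text{ lies ahead of }e\}$. It does not depend on $x\in T$, and
$\alpha U(e)=U(\alpha e)$ whenever $\alpha$ acts on $T$. The following standard
facts are seen by writing $T$ as a collapse of the universal cover of a marked
graph. The set $U(e)$ is nonempty, open and closed, with complement $U(\bar e)$.
Each point of $\bd F$ either lies in $\bd A$ for some $A\in\cF(T)$ or is an end
of $T$, and not both. The sets $U(e)$ along a ray of $T$ form a neighborhood
basis of its end.

We will use three classical theorems.
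\begin{itemize}
\item (Stallings \cite{St}) A finitely generated torsion-free group with more
than one end acts on a tree with trivial edge stabilizers and no global fixed
point.
\item (Karrass--Pietrowski--Solitar \cite{KPS}) A finitely generated virtually
free group acts on a tree with finite vertex stabilizers.
\item (Baumslag--Taylor \cite{BT}) $Out(F_r)$ is virtually torsion-free. In
particular, its torsion subgroups are finite.
\end{itemize}

\subsection{Free factor systems}

If $F=A_1*\dots*A_p*F'$, with $p\ge0$ and each $A_i$ nontrivial, the set of all
conjugates of the $A_i$ is a {\it free factor system}. It is {\it proper} if it
is not $\{F\}$. The proper systems are exactly the sets $\cF(T)$. Members of a
system are self-normalizing, and distinct members intersect trivially.

Write $\cF\preceq\cF'$ if each member of $\cF$ lies in a member of $\cF'$. The
number $\sum_i(2\operatorname{rank}A_i-1)$ increases strictly with the system,
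so chains have bounded length. A system {\it carries} $\Xi\subset\bd F$ if each
point of $\Xi$ lies in the boundary of one of its members.

\begin{lem}\label{support}
Given $\cF$ and $\Xi$, there is a least free factor system
$\cF[\Xi]\succeq\cF$ that carries $\Xi$. Moreover $\cF[\Xi]=\cF[\Xi_0]$ for some
finite $\Xi_0\subset\Xi$.
\end{lem}

\begin{proof}
(Compare \cite[Section 2.6]{BFH1}.) By the Kurosh subgroup theorem, the
nontrivial intersections $A\cap A'$ of members of two systems form a system.
Since $\bd(A\cap A')=\bd A\cap\bd A'$, it carries every point carried by both.
The bound on chains now gives a least system. For the second claim, choose a
finite $\Xi_0$ with $\cF[\Xi_0]$ maximal.
\end{proof}

\subsection{Cuts}

A {\it cut} is a nonempty proper subset $U\subset\bd F$ that is open and closed.
It {\it separates} a finitely generated subgroup $A$ if $\bd A$ meets both $U$
and its complement.

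The indicator function of a cut extends to a continuous function
$c:F\cup\bd F\to\{0,1\}$. For each $a\in F$ there are only finitely many $g$
with $c(ga)\ne c(g)$. Applying this to generators of $A$, we see that $c$ is
constant on all but finitely many cosets $gA$. In particular, a cut separates
only finitely many conjugates of $A$.

The next lemma is a case of Swarup's relative version of Stallings' theorem
\cite{Sw}. We derive it from the absolute version.

\begin{lem}\label{relative}
Let $A_1,\dots,A_p$ be nontrivial finitely generated subgroups of $F$. If some
cut separates no conjugate of any $A_i$, then there is a free splitting in
which all the $A_i$ are elliptic.
\end{lem}

\begin{proof}
Let $c$ be as above. By hypothesis, $c$ takes a single value on all but
finitely many points of each coset $gA_i$. Consider the Cayley graph of the
torsion-free group
$$F^+=\langle F,t_1,\dots,t_p\mid [t_i,A_i]=1\rangle .$$
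Each component of the complement of $F$ is attached, by $t_i$-edges, to a
single coset $gA_i$. Extend $c$ over the component by its prevailing value on
that coset. Both values are taken infinitely often, and only finitely many
edges join vertices with different values. So $F^+$ has more than one end, and
acts on a tree as in Stallings' theorem.

The one-ended group $A_i\times\langle t_i\rangle$ fixes a vertex, which is the
only vertex fixed by $A_i$. A vertex fixed by $F$ would therefore be fixed by
$F^+$. Thus $F$ is not elliptic, and its minimal subtree is the required
splitting.
\end{proof}

\begin{lem}\label{cutpoints}
Let $\cF$ be a proper free factor system and $\cW$ a union of finitely many
conjugacy classes of maximal cyclic subgroups. Suppose that for each $W\in\cW$
there is a partition $\bd F\setminus\bd W=P\sqcup Q$ into nonempty open
$W$-invariant sets such that, for every $A\in\cF\cup\cW$ other than $W$, the
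set $\bd A$ lies in $P$ or in $Q$. Then there is a free splitting in which all
members of $\cF\cup\cW$ are elliptic.
\end{lem}

\begin{proof}
Since $\cF$ is proper, there are cuts that separate no member of $\cF$. Among
them choose $U$ separating the least number $m$ of members of $\cW$. By
Lemma~\ref{relative} it is enough to show that $m=0$.

Suppose that $U$ separates $W=\langle w\rangle\in\cW$. We may assume that at
most $(m-1)/2$ of the other members separated by $U$ have boundary in $P$. Put
$$V=P\cap(U\mathbin\triangle wU).$$
The symmetric difference is open and closed and misses $\bd W$, so the same
holds for $V$. The $w$-orbit of a point of $P$ accumulates at both points of
$\bd W$, so it meets both $U$ and its complement, and hence it meets $V$. Thus
$V$ is a cut.

If $V$ separates $A\in\cF\cup\cW$, then $\bd A\subset P$, and $U$ or $wU$
separates $A$. Hence $A\notin\cF$, and because $wP=P$ there are at most $m-1$
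such $A$. This contradicts the choice of $U$.
\end{proof}

\section{Polynomially growing outer automorphisms}

\subsection{Invariant splittings}

The following well-known fact is our only use of train tracks.

\begin{prop}\label{one}
If $\phi$ is polynomially growing and preserves a proper free factor system
$\cF$, then $\phi$ fixes a free splitting $T$ with $\cF\preceq\cF(T)$.
\end{prop}

\begin{proof}
By \cite{BH} and \cite[Lemma 2.6.7]{BFH1}, $\phi$ is represented by a relative
train track map $f:G\to G$ with a chain of invariant subgraphs $G_i$, one of
which realizes $\cF$. Polynomial growth implies that the transition matrix of
each stratum $G_i\setminus G_{i-1}$ is zero or a permutation matrix. Let $G_s$
be the first subgraph containing the core of $G$. Its matrix is not zero,
because $f(G_s)$ contains the core as well.

In the universal cover of the component of $G_s$ that contains the core,
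collapse all edges lying over $G_{s-1}$. A lift of $f$ induces a map of the
resulting tree that is bijective on edges, hence an automorphism. Since $\cF$
is proper, it is realized inside $G_{s-1}$, so its members are elliptic. Take
$T$ to be the minimal subtree.
\end{proof}

\subsection{Unipotent automorphisms fix the quotient graph}

\begin{lem}\label{graph}
Let $h$ be an automorphism of a finite connected graph $Y$ that is unipotent on
$H_1(Y;\mathbb Q)$ and fixes all vertices of valence one. If $h$ has a fixed
point, or if $\chi(Y)\ne0$, then $h$ is the identity.
\end{lem}

\begin{proof}
A unipotent matrix of finite order is trivial, so the Lefschetz formula gives
$\chi(Fix\,h)=\chi(Y)$. In either case, then, $Fix\,h$ is nonempty. Its first
Betti number is at most that of $Y$, so it is connected and contains every
circuit. Since it also contains the vertices of valence one, it is all of $Y$.
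\end{proof}

\begin{cor}\label{lifts}
Let $\phi$ be $UPG$.
\begin{enumerate}
\item If $\phi$ preserves a free factor system, it preserves the conjugacy
class of each member.
\item If $\phi$ fixes a free splitting $T$, it acts trivially on $T/F$. Each
edge $e$ of $T$ is therefore fixed by a unique lift $\alpha_e$ of $\phi$, and
$\alpha_{ge}=g\alpha_eg^{-1}$ for $g\in F$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The distinct subspaces $H_1(A_i;\mathbb Q)$ of $H_1(F;\mathbb Q)$ are
permuted by $\phi$. A unipotent matrix is a polynomial in any of its positive
powers, so each subspace is preserved.

(2) The homology of $T/F$ is an equivariant quotient of that of $F$. By (1),
the vertices of $T/F$ with nontrivial group are fixed, and they include the
vertices of valence one. If there are no such vertices, then
$\chi(T/F)=1-n\ne0$. Apply Lemma~\ref{graph}.
\end{proof}

\subsection{A test for exponential growth}

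A {\it line} is an unordered pair of distinct points of $\bd F$. It
{\it crosses} a segment $e_1\cdots e_r$ of a free splitting ($r\ge1$) if one of
its points is in $U(\bar e_1)$ and the other is in $U(e_r)$. It then crosses
every subsegment.

\begin{lem}\label{doubling}
Let $\sigma$ be a segment of a free splitting $T$ containing edge-disjoint
segments $\tau_1$ and $\tau_2$. Suppose that $\theta\in Out(F)$ has lifts
$\theta_1,\theta_2$ such that $\theta_i$ takes every line crossing $\tau_i$ to
a line crossing $\sigma$. Then $\theta$ is not polynomially growing.
\end{lem}

\begin{proof}
Fix a lift $\Theta$ of $\theta$. To each translate $\tau$ of $\tau_1$ or
$\tau_2$ we can assign a translate $\tau^*$ of $\sigma$ so that $\Theta$ takes
lines crossing $\tau$ to lines crossing $\tau^*$, and so that
$(g\tau)^*=\Theta(g)\tau^*$. If $\tau$ lies on the axis of $g\in F$, then
$\Theta(g)$ is hyperbolic and $\tau^*$ lies on its axis.

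We claim that if $\tau$ and $\tau'$ are edge-disjoint and lie on a common axis,
then $\tau^*$ and $\tau'^*$ are edge-disjoint. Let $\eta,\eta'$ be the ends of
the axis. Choose $\zeta\in U(e)$, where $e$ leaves the axis at a vertex between
$\tau$ and $\tau'$. Each of the three lines formed from $\eta,\eta',\zeta$
crosses $\tau$ or $\tau'$. A common edge of $\tau^*$ and $\tau'^*$ would be
crossed by the images of all three lines. This is impossible, since two of any
three points lie on the same side of an edge.

Suppose that the axis of $g$ contains a $g$-invariant family of edge-disjoint
translates of $\sigma$, forming $m$ orbits. Each contains translates of
$\tau_1$ and $\tau_2$, so by the claim the axis of $\Theta(g)$ contains such a
family with $2m$ orbits. The segment $\sigma$ lies on the axis of some $g$, and
after replacing $g$ by a power we may start with $m=1$. Thus $\Theta^k(g)$ has
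translation length at least $2^k$. Translation length is at most a constant
multiple of cyclic word length, so the lemma follows.
\end{proof}

\section{Each element fixes a tree}\label{s:each}

\begin{prop}\label{each}
Let $\cH$ be a $UPG$ subgroup and let $\cF$ be maximal among proper
$\cH$-invariant free factor systems. Then every $\phi\in\cH$ fixes a free
splitting $T$ with $\cF(T)=\cF$.
\end{prop}

The proof takes up this section. Using Proposition~\ref{one}, choose a free
splitting $T$ fixed by $\phi$, with $\cF\preceq\cF(T)$ and with as many orbits
of edges as possible. Suppose that $\cF(T)\ne\cF$, so that some vertex $v$ has
a nontrivial stabilizer $B\notin\cF$. We will contradict the maximality of
$\cF$.

\subsection{Finding an eigenray}

Orient the edges at $v$ away from $v$, and let $\alpha_d$ be the lift of $\phi$
fixing such an edge $d$. Let $\Gamma_v$ be the stabilizer of $v$ in the
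preimage of $\langle\phi\rangle$. Then $\Gamma_v=B\langle\alpha_d\rangle$ for
every $d$ at $v$.

There is a $\Gamma_v$-tree $S$, other than a point, on which $B$ acts minimally
with trivial edge stabilizers, and in which the members of $\cF$ contained in
$B$ are elliptic. Indeed, these members form a proper free factor system of
$B$. If $B$ is not cyclic, apply Proposition~\ref{one} to the restriction of
$\phi$ to $B$. If $B$ is cyclic, pick an edge $e_0$ at $v$. Unipotence gives
$\Gamma_v=B\times\langle\alpha_{e_0}\rangle$, and we let $S$ be a line on which
$B$ acts by translations and $\alpha_{e_0}$ acts trivially.

Choose points $q_d\in S$, one for each edge $d$ at $v$, with $q_{bd}=bq_d$ for
$b\in B$. Replace $v$ by $S$, attaching $d$ at $q_d$, and extend
$F$-equivariantly. The result is a free splitting $T'$ with
$\cF\preceq\cF(T')$ and with more orbits of edges than $T$. If every $\alpha_d$
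were elliptic in $S$, we could choose each $q_d$ to be fixed by $\alpha_d$. The
map $d\mapsto q_d$ would then be $\Gamma_v$-equivariant and $\phi$ would fix
$T'$, contrary to the choice of $T$.

So some $\alpha_d$ is hyperbolic in $S$. The $\alpha_d$ fall into finitely many
$B$-conjugacy classes. Let $\alpha$ be one whose translation length
$\ell(\alpha)$ in $S$ is largest, and let $\xi\in\bd F$ be its attracting end
in $S\subset T'$. This point plays the role of the eigenrays of \cite{BFH2}.
Being an end of $T'$, it is not carried by $\cF$. Put
$$D=\{d\text{ at }v:\alpha_d=\alpha\},\qquad C=\{b\in B:\alpha(b)=b\}.$$
For $d\in D$ and $b\in B$, we have $bd\in D$ if and only if $b\in C$. Hence
$D=CD_0$ for a finite set $D_0$, and $bD$ is disjoint from $D$ when
$b\notin C$.

The group $C$ commutes with $\alpha$, so it acts by translations on the axis of
$\alpha$, and it acts freely there. Thus either $C$ is trivial, or it is
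infinite cyclic and $\xi\in\bd C$. In the second case $C$ is maximal cyclic in
$F$, because $B$ is a free factor and roots in $F$ are unique. Finally, some
edge at $v$ is not in $D$: if $B$ is cyclic take $e_0$, and otherwise use
$B\ne C$.

\begin{lem}\label{attract}
If $d$ is an edge at $v$ and $d\notin D$, then every neighborhood of $\xi$
contains $\alpha^kU(d)$ for all large $k$.
\end{lem}

\begin{proof}
Let $\beta=\alpha_d$ and $b_k=\alpha^k\beta^{-k}\in B$. Then
$\alpha^kU(d)=U(b_kd)$, and in $T'$ the edge $b_kd$ leaves $S$ at $b_kq_d$.
Identify the axis of $\alpha$ with $\mathbb R$ so that $\xi=+\infty$, and let
$\pi:S\to\mathbb R$ be the nearest point projection. It is enough to show that
$$\pi(b_kq_d)=k\,\ell(\alpha)+\pi(\beta^{-k}q_d)\longrightarrow+\infty .$$
If $\ell(\beta)<\ell(\alpha)$, this holds because
$|\pi(\beta^{-k}q_d)|\le k\,\ell(\beta)+O(1)$. Suppose that
$\ell(\beta)=\ell(\alpha)$. Then $\alpha$ and $\beta$ have different repelling
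ends, for otherwise the nontrivial element $\alpha^{-1}\beta$ of $B$ would fix
a ray of $S$. So $\pi(\beta^{-k}q_d)$ is bounded below.
\end{proof}

\subsection{Images of the eigenray have few active turns}

An {\it active turn} is an $F$-translate of a segment $\bar dd'$ of $T$, taken
with either orientation, where $d$ and $d'$ are edges at $v$, $d\in D$ and
$d'\notin D$. We may always take $d\in D_0$.

\begin{lem}\label{turns}
Let $\psi\in\hH$. If $\psi(\xi)$ is an end of $T$, then a ray of $T$ converging
to $\psi(\xi)$ contains only finitely many active turns.
\end{lem}

\begin{proof}
The compact set $P_0=\bigcup_{d\in D_0}U(d)$ does not contain $\xi$. So the ray
has an edge $e$ with $\psi(P_0)\subset U(\bar e)$. If the lemma fails, the ray
has a segment $\sigma=e\cdots e'$ containing two edge-disjoint active turns
$\tau_i=g_i(\bar d_id_i')$, with $d_i\in D_0$. Since $\alpha$ fixes $d_i$, and
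by Lemma~\ref{attract}, for large $k$ we have
$$\psi\alpha^kU(d_i)\subset U(\bar e),\qquad
\psi\alpha^kU(d_i')\subset U(e')\qquad(i=1,2).$$
The automorphisms $\theta_i=\psi\alpha^kg_i^{-1}$ therefore satisfy the
hypothesis of Lemma~\ref{doubling}. But they are lifts of one element of $\cH$,
which is polynomially growing.
\end{proof}

\subsection{Enlarging the free factor system}

\begin{proof}[Proof of Proposition~\ref{each}]
The system $\cF[\hH\xi]$ of Lemma~\ref{support} is $\cH$-invariant, and it is
strictly larger than $\cF$ since it carries $\xi$. We reach a contradiction by
showing that it is proper.

\medskip\noindent{\bf Case 1:} $C$ is trivial. Fold together the initial thirds
of the edges of $D$ to form one new edge, and extend equivariantly. The new
edge has stabilizer $C=1$, and no vertex of valence one is created. A ray of
$T$, once folded and tightened, crosses new edges only at its active turns and
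possibly at its initial vertex. Collapse all edges other than the new ones. We
obtain a free splitting in which the members of $\cF(T)$ are elliptic and of
which, by Lemma~\ref{turns}, no point of $\hH\xi$ is an end. Its free factor
system carries $\hH\xi$, so $\cF[\hH\xi]$ is proper.

\medskip\noindent{\bf Case 2:} $C$ is infinite cyclic. Put
$$\cW=\{\psi(C):\psi\in\hH\},\qquad P=\bigcup_{d\in D}U(d),\qquad
Q=\bd F\setminus(P\cup\bd C).$$
The set $P$ is open and misses $\bd B$. It is the union of the $C$-translates
of the compact set $P_0$, so its closure is $P\cup\bd C$. Hence $Q$ is open.
Both sets are $C$-invariant and nonempty, as $Q$ contains $U(d)$ for each
$d\notin D$ at $v$.

Let $A\in\cF\cup\cW$ be different from $C$. We check that $\bd A$ lies in $P$
or in $Q$. First, $\bd A$ misses $\bd C$. For $A\in\cF$ this is because $\bd C$
consists of ends of $T'$, and for $A\in\cW$ because $A$ and $C$ are distinct
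maximal cyclic subgroups. If $A$ fixes $v$, it follows that $\bd A\subset Q$.
If $A$ fixes another vertex of $T$, or has an axis that misses $v$, then
$\bd A\subset U(d)$ for a single edge $d$ at $v$. In the remaining case
$A=\psi(C)$ has an axis through $v$. This axis is periodic and has $\psi(\xi)$
as an end, so by Lemma~\ref{turns} it contains no active turn. Its two edges at
$v$ are therefore both in $D$ or both outside $D$, as required.

Since $\cF$ and $\cW$ are $\hH$-invariant, $\psi(P)\sqcup\psi(Q)$ is a
partition of the same kind for $\psi(C)$. So Lemma~\ref{cutpoints} applies to
$\cF$ together with any finite number of conjugacy classes in $\cW$. It shows
that $\cF[\Xi_0]$ is proper for every finite $\Xi_0\subset\hH\xi$. By
Lemma~\ref{support}, $\cF[\hH\xi]$ is proper.
\end{proof}

\section{A common fixed tree}\label{s:common}

Theorem~\ref{tree} follows at once from Proposition~\ref{each} and the next
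statement.

\begin{prop}\label{common}
Let $\cH$ be a finitely generated $UPG$ subgroup and $\cF$ a proper free factor
system. If each element of $\cH$ fixes a free splitting with free factor system
$\cF$, then one such splitting is fixed by all of $\cH$.
\end{prop}

If $\cF$ is empty, then by Corollary~\ref{lifts} each element of $\cH$ is
represented by the identity map of a marked graph, and $\cH$ is trivial. So we
assume that $\cF$ is nonempty. We will use the following remark three times.

\begin{lem}\label{collapse}
Let a group act on a tree, and let $Z$ be a nonempty invariant set of vertices
such that all other vertices have trivial stabilizer. Then one can collapse an
invariant forest to obtain a tree with vertex set $Z$.
\end{lem}

\begin{proof}
At each vertex outside $Z$ choose, equivariantly, an edge leading closer to
$Z$. Following the chosen edges from any vertex leads to a single vertex of
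$Z$, and the two ends of a chosen edge lead to the same one. Collapse the
chosen edges.
\end{proof}

\subsection{Eigenspaces}\label{s:eigen}

Write $X$ for $\cF$ regarded as a set on which $\hH$ acts, and $X^\alpha$ for
the fixed set of $\alpha\in\hH$. A nontrivial element of $F$ fixes at most one
point of $X$. Say that a tree with vertex set $X$ is {\it adapted} to
$\phi\in\cH$ if it is $F$-invariant and each of its edges is fixed pointwise by
some lift of $\phi$. That lift is then unique, and the tree is invariant under
all lifts of $\phi$. By the hypothesis, Corollary~\ref{lifts} and
Lemma~\ref{collapse}, each $\phi\in\cH$ has an adapted tree $T_\phi$.

For a set $Z$, let $M(Z)$ be the group of finite integer combinations of points
of $Z$ with coefficient sum zero. We identify an edge from $x$ to $y$ with
$y-x$. A graph with vertex set $Z$ is a tree exactly when its edges, each given
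one orientation, form a basis of $M(Z)$.

The fixed set in $T_\phi$ of a lift $\alpha$ of $\phi$ is empty or a subtree,
so the edges fixed by $\alpha$ form a basis of $M(X^\alpha)$. Each edge is
fixed by exactly one lift, and therefore
\begin{equation}\label{decomp}
M(X)=\bigoplus_{\alpha\text{ a lift of }\phi}M(X^\alpha).
\end{equation}
Let $p_\alpha$ be the projection onto the summand $M(X^\alpha)$. Its definition
does not involve a tree. But in {\it any} tree adapted to $\phi$ it is
diagonal: it keeps the edges fixed by $\alpha$ and kills the others.

\subsection{Making the vertex groups finite}

Let $N$ be a characteristic subgroup of finite index in $F$ such that
$[A:A\cap N]\ge3$ for all $A\in\cF$. Let $K$ be the subgroup generated by all
the groups $A\cap N$. It is normal in $\hH$. We denote quotients by $K$ with a
bar. If $\cF$ comes from $F=A_1*\dots*A_p*F'$, then
$$\bar F=\bar A_1*\dots*\bar A_p*F',\qquad \bar A_i=A_i/(A_i\cap N).$$
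The group $\hH/K$ acts on $\bar X=X/K$, which is equivariantly identified with
the set of maximal finite subgroups of $\bar F$. These subgroups are
self-normalizing and intersect pairwise trivially. The finite index subgroup
$\bar N$ meets each of them trivially, so it is free of finite rank. It is
nonabelian, because $\bar F$ is a nontrivial free product other than
$\mathbb Z/2*\mathbb Z/2$.

Since $K$ is generated by elliptic elements, $\bar T_\phi=T_\phi/K$ is a tree.
It is locally finite, it has vertex set $\bar X$, and each of its edges is
fixed by the image $\bar\alpha\in\hH/K$ of some lift of $\phi$. Thus the
discussion in Section~\ref{s:eigen} applies with bars everywhere, and defines
projections $p_{\bar\alpha}$ of $M(\bar X)$.

\begin{lem}\label{finite}
Some tree with vertex set $\bar X$ is adapted to every element of $\cH$.
Consequently the projections $p_{\bar\alpha}$, $\alpha\in\hH$, commute with one
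another.
\end{lem}

\begin{proof}
Given $\phi\in\cH$, choose a lift $\alpha$ fixing a vertex $x$ of
$\bar T_\phi$. Conjugation by $\bar\alpha$ permutes the finite set of elements
of $\bar N$ that move $x$ by at most $R$, and this set generates $\bar N$ when
$R$ is large. So $\alpha$ induces an automorphism of $\bar N$ of finite order.
As $F/N$ is finite, every lift of $\phi$ has finite order in $Out(\bar N)$. By
the Baumslag--Taylor theorem, the image of $\hH$ in $Out(\bar N)$ is finite.
Its image in $Aut(\bar N)$ therefore contains $\bar N$ with finite index. By
the Karrass--Pietrowski--Solitar theorem, $\hH/K$ acts on a tree on which
$\bar F$ acts with finite vertex stabilizers.

Subdivide so that no edge is inverted, pass to the minimal $\bar F$-subtree,
and collapse the edges that have nontrivial stabilizer in $\bar F$. The group
$\hH/K$ acts on the resulting tree $T_*$. Stabilizers in $\bar F$ are still
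finite: the vertex stabilizers of a collapsed subtree all lie in one maximal
finite subgroup, which the stabilizer of the subtree must normalize. Edge
stabilizers in $\bar F$ are now trivial, so the vertices with nontrivial
stabilizer are identified with $\bar X$.

Each $\phi\in\cH$ acts on the finite graph $T_*/\bar F$, and unipotently on its
homology, which is a quotient of that of $F$. By Corollary~\ref{lifts}(1) it
fixes the vertices coming from $\bar X$, and these include all vertices of
valence one. By Lemma~\ref{graph} it acts trivially. Now apply
Lemma~\ref{collapse} to the action of $\bar F$ on $T_*$, with $Z=\bar X$. The
result is adapted to every $\phi$, and all the $p_{\bar\alpha}$ are diagonal in
the basis formed by its edges.
\end{proof}

\subsection{The projections commute}

\begin{lem}\label{commute}
$p_\alpha p_\beta=p_\beta p_\alpha$ for all $\alpha,\beta\in\hH$.
\end{lem}

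\begin{proof}
Let $N$ run through a decreasing sequence of finite index characteristic
subgroups of $F$ with trivial intersection. The condition $[A:A\cap N]\ge3$
eventually holds, and any given $g\ne1$ is eventually outside $K$.

For fixed $\alpha$ and $z\in M(X)$, we eventually have
$\overline{p_\alpha z}=p_{\bar\alpha}\bar z$. To see this, let $\phi$ be the
outer class of $\alpha$. We may assume that $z$ is an edge of $T_\phi$, fixed
by the lift $g\alpha$ say. Then $p_\alpha$ keeps $z$ if $g=1$ and kills it
otherwise, while $p_{\bar\alpha}$ keeps $\bar z$ if $g\in K$ and kills it
otherwise. These conditions eventually agree.

Also, if $z\ne0$ then eventually $\bar z\ne0$, because finitely many distinct
edges of $T_\phi$ eventually have distinct images in the tree $\bar T_\phi$.

By the first observation and Lemma~\ref{finite}, the image of
$p_\alpha p_\beta z-p_\beta p_\alpha z$ is eventually zero. By the second, this
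element is zero.
\end{proof}

\subsection{Proof of Proposition \ref{common}}

Let $\phi_1,\dots,\phi_k$ generate $\cH$. Let
$\lambda=(\alpha_1,\dots,\alpha_k)$ range over the tuples in which $\alpha_i$
is a lift of $\phi_i$, and put $X^\lambda=\bigcap_iX^{\alpha_i}$. By
Lemma~\ref{commute}, the product $p_{\alpha_1}\cdots p_{\alpha_k}$ is a
projection onto $\bigcap_iM(X^{\alpha_i})=M(X^\lambda)$, and the
decompositions \eqref{decomp} for the generators have the common refinement
\begin{equation}\label{joint}
M(X)=\bigoplus_\lambda M(X^\lambda).
\end{equation}

The group $F$ acts on tuples by conjugation, and
$gX^\lambda=X^{g\lambda g^{-1}}$. Let $C_\lambda$ be the stabilizer of
$\lambda$. If a nontrivial $g\in C_\lambda$ fixes $x\in X$, then $x$ is its
only fixed point. Each $\alpha_i$ commutes with $g$, so $x\in X^\lambda$. When
$X^\lambda$ is nonempty we may therefore apply Lemma~\ref{collapse} to the
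action of $C_\lambda$ on $T_{\phi_1}$. It gives a $C_\lambda$-invariant tree
$T_\lambda$ with vertex set $X^\lambda$. Make this choice for one $\lambda$ in
each $F$-orbit, and put $T_{g\lambda g^{-1}}=gT_\lambda$.

Let $T$ be the $F$-invariant graph with vertex set $X$ whose edges are those of
all the $T_\lambda$. By \eqref{joint} these edges form a basis of $M(X)$, so
$T$ is a tree. It is adapted to each $\phi_i$, and hence invariant under $\hH$.
Its edge stabilizers in $F$ are trivial, and its vertex stabilizers are the
members of $\cF$. It is minimal, because each vertex is the only fixed point of
its stabilizer. This proves Proposition~\ref{common}, and with it
Theorem~\ref{tree}.\qed

\section{Proof of the main theorem}\label{s:main}

We deduce Theorem~\ref{main} from Theorem~\ref{tree}, following the last
section of \cite{BFH2}. We must find a filtered marked graph $G$ and upper
triangular representatives $f_\phi$ of the elements $\phi\in\cH$ such that
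$f_\phi f_\psi\simeq f_{\phi\psi}$ rel vertices. We induct on $n$. If $n=1$,
then $\cH$ is trivial and $G$ is a circle with one edge.

Let $n\ge2$. The empty free factor system is proper and invariant, and chains
are bounded, so there is a maximal proper invariant system. By
Theorem~\ref{tree}, $\cH$ fixes a free splitting $T$. By Corollary~\ref{lifts}
we may collapse all orbits of edges but one. Fix an edge $e$, and let
$\alpha_\phi$ be the lift of $\phi$ that fixes $e$. The map
$\phi\mapsto\alpha_\phi$ is a homomorphism.

Let $A$ be the stabilizer of an endpoint of $e$. It is a nontrivial proper free
factor, so the restrictions $\alpha_\phi|A$ define a finitely generated $UPG$
subgroup of $Out(A)$. By induction we have a filtered graph $G_A$ and maps
$f^A_\phi$. Choose a vertex $x_A$ and identify $\pi_1(G_A,x_A)$ with $A$. There
is $a_\phi\in A$ such that $f_\phi^A$ induces the automorphism
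$(a_\phi\alpha_\phi)|A$. If $A$ is not cyclic then $a_\phi$ is unique, and if
$A$ is cyclic we take $a_\phi=1$. In both cases $\phi\mapsto a_\phi\alpha_\phi$
is a homomorphism, that is,
\begin{equation}\label{cocycle}
a_{\phi\psi}=a_\phi\,\alpha_\phi(a_\psi).
\end{equation}

\medskip\noindent{\bf Case 1:} $T/F$ is an arc, and both endpoints of $e$ have
noncyclic stabilizer. Write $F=A*B$, and define $G_B,x_B,f^B_\phi,b_\phi$ in
the same way. Form $G$ by joining $x_A$ to $x_B$ with an edge $E$. List the
edges of $G_A$ first, then those of $G_B$, and then $E$. Extend $f_\phi^A$ and
$f_\phi^B$ by
$$f_\phi(E)=a_\phi\,E\,b_\phi^{-1}.$$
This map is upper triangular and induces $a_\phi\alpha_\phi$ on
$\pi_1(G,x_A)=F$. By \eqref{cocycle} and its analogue for $B$,
$$f_\phi f_\psi(E)\simeq a_\phi\alpha_\phi(a_\psi)\,E\,
\bigl(b_\phi\alpha_\phi(b_\psi)\bigr)^{-1}=f_{\phi\psi}(E).$$
The number of edges is at most
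$$\Bigl(\tfrac32\operatorname{rank}A-1\Bigr)+
\Bigl(\tfrac32\operatorname{rank}B-1\Bigr)+1=\tfrac{3n}2-1.$$

\medskip\noindent{\bf Case 2:} $T/F$ is a circle, or an arc with a cyclic
vertex group. We can then write $F=A*\langle t\rangle$, where $A$ is the
stabilizer of an endpoint $x$ of $e$ and $\alpha_\phi(t)=tc_\phi$ with
$c_\phi\in A$. For a circle, choose $t$ so that the other endpoint is $tx$;
since $\alpha_\phi$ fixes both endpoints, $\alpha_\phi(t)x=tx$. For an arc, let
$t$ generate the cyclic stabilizer of the other endpoint; unipotence gives
$\alpha_\phi(t)=t$.

Form $G$ by attaching to $G_A$ at $x_A$ a loop $E$ that represents $t$, and
list it last. Extend $f_\phi^A$ by
$$f_\phi(E)=a_\phi\,E\,c_\phi a_\phi^{-1}.$$
Again $f_\phi$ is upper triangular and induces $a_\phi\alpha_\phi$ on
$\pi_1(G,x_A)$. Since $\phi\mapsto a_\phi\alpha_\phi$ is a homomorphism and $E$
is a loop at $x_A$, we have $f_\phi f_\psi(E)\simeq f_{\phi\psi}(E)$. If $n=2$,
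then $G$ has $2=\frac{3n}2-1$ edges. If $n>2$, it has at most
$\frac32(n-1)<\frac{3n}2-1$ edges.\qed

\end{document}
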